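# OPTIMAL ISS ESTIMATES AND LYAPUNOV FUNCTIONALS FOR 1-D PARABOLIC PDES WITH BOUNDARY DISTURBANCES

Claude

*Autonomous unpublished manuscript*

**Abstract**

The input-to-state stability (ISS) estimate of Karafyllis and Krstic for 1-D parabolic partial differential equations (PDEs) measures a boundary disturbance $d$ by its peak value. We determine exactly when the peak value can be replaced by an integral $\int\mu(|d|)dt$, for every gain function $\mu$, every separated boundary condition and every spatial $L^m$ norm. For a Dirichlet disturbance and $m<\infty$, the necessary and sufficient condition is $\int_1^\infty s^{2m-1}\mu(s)^{-1}ds<\infty$. The same conditions characterize the supply rates of coercive ISS Lyapunov functionals. For a Dirichlet disturbance and the $L^2$ norm, we give such a functional by an explicit formula. It is convex and has a Lipschitz gradient, and we prove that no coercive ISS Lyapunov functional of class $C^2$ exists.

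## 1. Introduction

Boundary disturbances enter a PDE through an unbounded operator, so a brief disturbance of large amplitude can have a strong effect on the state. Karafyllis and Krstic [1] proved that stable 1-D parabolic PDEs are nevertheless ISS in $L^2$, with a gain given by the norm of a steady state. Other spatial norms were treated in [2,3]. Discontinuous disturbances and fading memory estimates were obtained in [4], where the slack parameter of [1] was also removed. All these estimates measure the disturbance by a supremum.

Integral ISS measures it by $\int\mu(|d|)dt$. The existence of *some* suitable gain $\mu$ was shown in [5] for diagonal parabolic systems, and recently in [6] for all linear ISS systems. For the heat equation in $L^2$, the power $\mu(s)=s^\kappa$ is suitable exactly when $\kappa>4$ for Dirichlet inputs (see [7]) and exactly when $\kappa\ge4/3$ for Neumann inputs [8]. Weighted input norms and other state spaces are studied in [9], and criteria for classes of Orlicz norms are given in [10,11]. To our knowledge, the set of all suitable gains has not been identified, even for the heat equation. The first contribution of this work is to identify it for every system of [1] and every $L^m$ norm.

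The second contribution concerns Lyapunov functionals, which were noted in [1] to be difficult to find. For Dirichlet disturbances, a non-coercive functional is given in [12], and generalized, input-dependent functionals are surveyed in [13]. Coercive quadratic functionals with a power-type supply rate are excluded in [14]. The recent converse theorem of Bachmann and Mironchenko [15] provides a Lipschitz coercive functional, in implication form, by optimization over trajectories. We obtain an explicit integral functional in dissipative form for every possible supply rate. We also show that its regularity cannot be raised to $C^2$. Hence the smooth converse theorem of Sontag and Wang [16] fails for the heat equation.

The proofs combine several known ideas: positivity of the solution operator, as in [3]; the first eigenfunction as a weight, as in [2]; relative entropy inequalities [17]; the Moreau envelope [18]; Willems' required supply [19]; and perturbed minimization [20].

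Section 2 describes the problem and states the main results (Theorems 2.2, 2.5 and 2.6), which are proved in Section 3. Section 4 treats the heat equation and actuator errors in boundary control, and Section 5 concludes. The auxiliary lemmas are proved in the Appendix.

**Notation.**

* $\Re_+:=[0,+\infty)$, $s_+:=\max(s,0)$, and $x[t]$ is the function $z\mapsto x(t,z)$.
* For a positive weight $r\in C^0([0,1])$, $L^m_r$ is the Lebesgue space on $(0,1)$ with norm $\|f\|_m=(\int_0^1r|f|^mdz)^{1/m}$, and $\|f\|_\infty$ is the essential supremum of $|f|$. We write $\langle f,g\rangle=\int_0^1rfg\,dz$, and $m'$ is the conjugate exponent of $m$.
* $\mathcal K$ is the class of continuous, strictly increasing functions $\mu:\Re_+\to\Re_+$ with $\mu(0)=0$, and $\mathcal K_\infty$ is the subclass of unbounded ones. Every non-decreasing $g:\Re_+\to\Re_+$ with $g(0^+)=0$ has a majorant in $\mathcal K_\infty$.
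* A *Young function* is an even convex function $\Phi:\Re\to\Re_+$ that vanishes exactly at $0$.
* $K$ and $c$ are positive constants that may change from line to line. They never depend on time, on the initial state or on the disturbance.

## 2. Problem Description and Main Results

Let $p\in C^1([0,1])$ and $r,q\in C^0([0,1])$ with $p,r>0$, and set

$$\mathcal Af:=-\frac1r(pf')'+\frac qrf. \tag{2.1}$$

For constants with $|a_1|+|a_2|>0$, we study the system

$$\frac{\partial x}{\partial t}(t,z)+(\mathcal Ax[t])(z)=0,\qquad a_1x(t,1)+a_2\frac{\partial x}{\partial z}(t,1)=0, \tag{2.2}$$

with one of the following conditions at $z=0$, where $\beta\in\Re$:

$$\begin{aligned}&\text{CASE 1 (Dirichlet):}&&x(t,0)=d(t),\\&\text{CASE 2 (Robin or Neumann):}&&\beta x(t,0)-p(0)\frac{\partial x}{\partial z}(t,0)=d(t).\end{aligned} \tag{2.3}$$

Every boundary condition considered in [1] takes one of these forms after $d$ is multiplied by a non-zero constant. Let $A$ be the restriction of $\mathcal A$ to the set $D(A)$ of functions in $H^2(0,1)$ that satisfy both boundary conditions with $d=0$.

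**FACT** (classical Sturm-Liouville theory): $A$ is self-adjoint in $L^2_r$. Its eigenvalues satisfy $\lambda_1<\lambda_2<\dots\to+\infty$, its normalized eigenfunctions $\phi_n\in C^2([0,1])$ form an orthonormal basis, and we may take $\phi_1>0$ on $(0,1)$.

Our only assumption is the following one, which is necessary for ISS. The summability condition on the eigenfunctions imposed in [1,4] is not used.

**(H):** $\lambda_1>0$.

For $g\in D(A)$, put $Bg:=p(0)g'(0)$ in Case 1 and $Bg:=g(0)$ in Case 2. If $f\in H^2(0,1)$ satisfies the boundary conditions with value $d\in\Re$, two integrations by parts give

$$\langle f,Ag\rangle-\langle\mathcal Af,g\rangle=d\,Bg. \tag{2.4}$$

For $\sigma\in[0,\lambda_1)$, let $h_\sigma\in C^2([0,1])$ be the solution of $\mathcal Ah_\sigma=\sigma h_\sigma$ that satisfies the boundary conditions with $d=1$. It exists and is unique because $\sigma$ is not an eigenvalue. The function $h:=h_0$ is the steady state for $d\equiv1$. By (2.4), $\langle h_\sigma,\phi_n\rangle=B\phi_n/(\lambda_n-\sigma)$. Define

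$$T(t):=e^{-tA},\qquad k(s):=AT(s)h=\sum_{n=1}^\infty e^{-\lambda_ns}(B\phi_n)\phi_n\quad(s>0). \tag{2.5}$$

The next lemma, proved in the Appendix, collects the basic properties of these objects.

**Lemma 2.1:** *Suppose that (H) holds.*

*(i) $T(t)$ preserves non-negativity and acts boundedly on $L^m_r$ for all $m\in[1,\infty]$. The constant $M_m:=\sup_{t\ge0}e^{\lambda_1t}\|T(t)\|_{L^m_r\to L^m_r}$ is finite, $M_2=1$, and*

$$\|T(t)f\|_\infty\le K(1+t^{-1/2})e^{-\lambda_1t}\|f\|_1\quad\text{for } t>0. \tag{2.6}$$

*(ii) $k(s)\ge0$, $h>0$ on $[0,1)$, and $\langle k(s),f\rangle=BT(s)f$ for $f\in L^2_r$. Almost everywhere on $(0,1)$,*

$$\int_0^tk(s)ds=h-T(t)h,\qquad\int_0^\infty e^{\sigma s}k(s)ds=h_\sigma. \tag{2.7}$$

*(iii) For $x_0\in L^m_r$ and $d\in L^\infty_{loc}(\Re_+)$, the formula*

$$x[t]=T(t)x_0+\int_0^tk(s)d(t-s)ds \tag{2.8}$$

*defines an element of $L^m_r$. Every classical solution of (2.2), (2.3), in the sense of [1], is given by (2.8).*

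From now on, *solution* means the function (2.8), and disturbances belong to $L^\infty_{loc}(\Re_+)$. A functional $V$ on $L^m_r$ is *coercive* if $\alpha_1(\|x\|_m)\le V(x)\le\alpha_2(\|x\|_m)$ for some $\alpha_1,\alpha_2\in\mathcal K_\infty$.

In the present notation, the estimate of [1, Theorem 2.2] reads

$$\|x[t]\|_2\le\sqrt{1+\varepsilon}\,e^{-\lambda_1t}\|x_0\|_2+\sqrt{1+\varepsilon^{-1}}\,\|h\|_2\max_{0\le s\le t}|d(s)|. \tag{2.9}$$

Our first main result improves it as follows.

**Theorem 2.2:** *Suppose that (H) holds and let $m\in[1,\infty]$.*

***I.*** *For all $\sigma\in[0,\lambda_1)$ and $t>0$, every solution satisfies*

$$\|x[t]\|_m\le M_me^{-\lambda_1t}\|x_0\|_m+\|h_\sigma\|_m\operatorname*{ess\,sup}_{0\le s\le t}\left(|d(s)|e^{-\sigma(t-s)}\right). \tag{2.10}$$

*The rate $\lambda_1$ cannot be increased, and neither $M_m$ nor $\|h_\sigma\|_m$ can be decreased.*

***II.*** *For every $\mu\in\mathcal K$, the following statements are equivalent.*

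*(a) $\mu$ satisfies the condition in the table below.*

| | $1\le m<\infty$ | $m=\infty$ |
|---|---|---|
| Case 1 | $\displaystyle\int_1^\infty\frac{s^{2m-1}}{\mu(s)}ds<\infty$ | never satisfied |
| Case 2 | $\displaystyle\liminf_{s\to\infty}\frac{\mu(s)}{s^{2m/(m+1)}}>0$ | $\displaystyle\int_1^\infty\frac{s}{\mu(s)}ds<\infty$ |

*(b) There exists $\theta\in\mathcal K_\infty$ such that, for all $R\ge0$, $\sigma\in[0,\lambda_1)$ and $t\ge0$, every solution satisfies*

$$\|x[t]\|_m\le M_me^{-\lambda_1t}\|x_0\|_m+\|h_\sigma\|_mR+\theta\left(\int_0^te^{-\lambda_1(t-s)}\mu\Big(\big(|d(s)|-Re^{\sigma(t-s)}\big)_+\Big)ds\right). \tag{2.11}$$

*(c) There exists a coercive, globally Lipschitz functional $V$ on $L^m_r$ such that, for all $t\ge0$, every solution satisfies*

$$V(x[t])\le e^{-\lambda_1t}V(x_0)+\int_0^te^{-\lambda_1(t-s)}\mu(|d(s)|)ds. \tag{2.12}$$

*(d) There exist $t_0,\delta,\Lambda>0$ such that $\|x[t_0]\|_m\le\Lambda$ whenever $x_0=0$ and $\int_0^{t_0}\mu(|d(s)|)ds\le\delta$.*

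**Remark 2.3:** For $m=2$, $\sigma=0$ and $R=\max|d|$, estimate (2.11) gives (2.9) with both square roots replaced by $1$. For smaller $R$, the part of the disturbance above the level $R$ enters only through an integral. The choice $R=0$ gives integral ISS with fading memory.

For $\sigma>0$, the gain in (2.10) is strictly smaller than the gain $\frac{\lambda_1}{\lambda_1-\sigma}\|h\|_2$ of [4, Theorem 2.4]. Indeed, $\langle h_\sigma,\phi_n\rangle=\frac{\lambda_n}{\lambda_n-\sigma}\langle h,\phi_n\rangle$, and none of these coefficients vanishes.

**Remark 2.4:** Statement (d) follows from any integral ISS estimate with gain $\mu$. It also follows from the existence of any coercive $V$ with $V(x[t])\le V(x_0)+\int_0^t\mu(|d|)ds$. The table therefore lists *all* integral ISS gains and *all* supply rates.

For $\mu(s)=s^\kappa$, the conditions become $\kappa>2m$ in Case 1, and $\kappa\ge2m/(m+1)$ in Case 2 (with $\kappa>2$ if $m=\infty$). For $m=2$, these are the known thresholds of [7,8].

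Inequality (2.12) is the integrated form of $\dot V\le-\lambda_1V+\mu(|d|)$. In Case 2 with $m=2$, it is well known that $\|x\|_2^2$ satisfies it with $\mu(s)=Ks^2$ (see [14]). The next two results deal with Case 1, where $B\phi_1>0$. We put $\omega:=\phi_1/B\phi_1$.

**Theorem 2.5:** *Consider Case 1 under (H), and let $\Phi$ be a Young function. Define on $L^2_r$*

$$V(x):=\int_0^1r(z)\min_{w\in\Re}\left\{(x(z)-w)^2+\omega(z)h(z)\,\Phi\!\left(\frac{w}{h(z)}\right)\right\}dz. \tag{2.13}$$

*Then $V$ is convex and Fréchet differentiable, its gradient has Lipschitz constant at most $2$, and $0\le V(x)\le\|x\|_2^2$. It satisfies (2.12) with $\mu=\Phi$. It is coercive if and only if $\int_1^\infty s^3\Phi(s)^{-1}ds<\infty$.*

By Lemma 3.1 below, every supply rate allowed by Theorem 2.2 for $m=2$ dominates such a $\Phi$. Thus (2.13) realizes all of them.

**Theorem 2.6:** *Consider Case 1 under (H). Let $V:L^2_r\to\Re_+$ be twice continuously Fréchet differentiable on $L^2_r\setminus\{0\}$, with $V(x)\to\infty$ as $\|x\|_2\to\infty$. Then there exists $x_0\ne0$, a finite linear combination of eigenfunctions, with the following property. For every $\rho>0$, the solutions $x^\pm$ that start from $x_0$ with $d\equiv\pm\rho$ satisfy*

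$$\liminf_{t\to0^+}\frac{\max\{V(x^+[t]),V(x^-[t])\}-V(x_0)}{\sqrt t}>0. \tag{2.14}$$

Consequently, the upper Dini derivative of $V$ at $x_0$ equals $+\infty$ for arbitrarily small constant disturbances. No coercive ISS Lyapunov functional of class $C^2$ exists, in either dissipative or implication form, whatever the gain.

## 3. Proofs of Main Results

We need three auxiliary lemmas, whose proofs are given in the Appendix.

**Lemma 3.1:** *Let $1\le m<\infty$ and let $\mu\in\mathcal K$ satisfy $\int_1^\infty s^{2m-1}\mu(s)^{-1}ds<\infty$. Then there is a Young function $\Phi$ with $\Phi\le\mu$ on $\Re_+$ and $\int_1^\infty s^{2m-1}\Phi(s)^{-1}ds<\infty$.*

**Lemma 3.2:** *Let $\nu_1,\nu_2$ be finite measures with $\nu_1(S)\le K\nu_2(S)^{1/2}$ for all measurable sets $S$. Let $1\le m<\infty$ and let $\Phi$ be a Young function with $\int_1^\infty s^{2m-1}\Phi(s)^{-1}ds<\infty$. Then there is $\theta\in\mathcal K_\infty$ such that, for all measurable $v$,*

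$$\left(\int|v|^md\nu_1\right)^{1/m}\le\theta\left(\int\Phi(v)d\nu_2\right).$$

**Lemma 3.3:** *Suppose that (H) holds, and let $X[t]:=h-T(t)h\ge0$ be the step response. For $t\in(0,1]$ and $m\in[1,\infty]$,*

$$\|X[t]\|_m\ge ct^{\frac1{2m}}\ \text{ in Case 1},\qquad\|X[t]\|_m\ge ct^{\frac12+\frac1{2m}}\ \text{ in Case 2}. \tag{3.1}$$

*In Case 2, $X(t,0)\ge ct^{1/2}$ holds as well.*

The treatment of Case 1 rests on the functional

$$E(w):=\int_0^1r\,\omega\,h\,\Phi(w/h)\,dz\in[0,+\infty]. \tag{3.2}$$

**Proposition 3.4:** *Consider Case 1 under (H), and let $\Phi$ be a Young function. Every solution with $x_0\in L^2_r$ satisfies*

$$E(x[t])\le e^{-\lambda_1t}E(x_0)+\int_0^te^{-\lambda_1(t-s)}\Phi(d(s))ds. \tag{3.3}$$

*If $1\le m<\infty$ and $\int_1^\infty s^{2m-1}\Phi(s)^{-1}ds<\infty$, then there is $\theta\in\mathcal K_\infty$ with*

$$\|w\|_m\le\theta(E(w))\quad\text{for all measurable } w. \tag{3.4}$$

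**Proof:** Put $P:=h\Phi(x_0/h)\ge0$ and $T(t)P:=\sup_{j\ge1}T(t)\min(P,j)$. By self-adjointness and monotone convergence, $\langle\omega,T(t)P\rangle=e^{-\lambda_1t}E(x_0)$.

Let $s\mapsto\gamma_1s+\gamma_0$ be an affine minorant of $\Phi$. Then $\gamma_1x_0+\gamma_0h\le P$. Using (2.7), (2.8) and the positivity of $T(t)$ and $k$, we get almost everywhere

$$\begin{aligned}\gamma_1x[t]+\gamma_0h&=T(t)(\gamma_1x_0+\gamma_0h)+\int_0^tk(s)\big(\gamma_1d(t-s)+\gamma_0\big)ds\\&\le T(t)P+\int_0^tk(s)\Phi(d(t-s))ds.\end{aligned}$$

Since $\Phi$ is the supremum of countably many affine minorants, the last expression also bounds $h\Phi(x[t]/h)$. Multiply by $r\omega$ and integrate. As $\langle\omega,k(s)\rangle=e^{-\lambda_1s}$, we obtain (3.3).

For (3.4), we apply Lemma 3.2 to $v=w/h$, with $d\nu_1=rh^mdz$ and $d\nu_2=r\omega h\,dz$. It suffices to verify its hypothesis on each half of the interval.

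On $[0,1/2]$ we have $c\le h\le K$ and $\omega(z)\ge cz$. Hence a set $S\subseteq[0,1/2]$ of Lebesgue measure $|S|$ satisfies $\nu_1(S)\le K|S|$ and $\nu_2(S)\ge c\int_Sz\,dz\ge c|S|^2/2$.

On $[1/2,1]$ we have $h\le K\omega$, because either $\phi_1(1)>0$, or $\phi_1(1)=h(1)=0$ and $\phi_1'(1)<0$. Thus $h^{2m}\le K\omega h$ there. The Cauchy-Schwarz inequality gives $\nu_1(S)\le K\nu_2(S)^{1/2}$ for $S\subseteq[1/2,1]$. ◁

**Proof of Theorem 2.2:** Let $U$ be the set of bounded measurable functions on $\Re_+$ with compact support. For $u\in U$, define

$$Y(u):=\int_0^\infty k(s)u(s)ds,\qquad I(u):=\int_0^\infty e^{-\lambda_1s}\mu(|u(s)|)ds.$$

Formula (2.8) reads $x[t]=T(t)x_0+Y(u)$, where $u(s)=d(t-s)$ for $s\le t$ and $u(s)=0$ for $s>t$.

*Part I.* By Lemma 2.1(ii),

$$|u(s)|\le Re^{\sigma s}\ \text{ a.e.}\quad\Longrightarrow\quad|Y(u)|\le Rh_\sigma. \tag{3.5}$$

This proves (2.10). The choice $d=0$, $x_0=\phi_1$ shows that $\lambda_1$ is optimal, and $M_m$ is optimal by its definition. For $x_0=0$ and $d(s)=e^{-\sigma s}$, the supremum in (2.10) equals $e^{-\sigma t}$, while $e^{\sigma t}x[t]=\int_0^te^{\sigma s}k(s)ds$ increases to $h_\sigma$. Hence $\|h_\sigma\|_m$ is optimal.

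*Part II, (a) ⇒ (b).* It suffices to find $\theta\in\mathcal K_\infty$ with

$$\|Y(u)\|_m\le\theta(I(u))\quad\text{for all } u\in U. \tag{3.6}$$

Indeed, write $u=u_1+u_2$ with $|u_1(s)|\le Re^{\sigma s}$ and $|u_2(s)|=(|u(s)|-Re^{\sigma s})_+$. Applying (3.5) to $u_1$ and (3.6) to $u_2$ gives (2.11). We prove (3.6) for each of the three conditions in the table.

Case 1, $m<\infty$. Take $\Phi$ from Lemma 3.1. Inequality (3.3) with $x_0=0$ gives $E(Y(u))\le I(u)$, and (3.4) gives (3.6).

Case 2, $m<\infty$. Put $\kappa:=2m/(m+1)\ge1$, so that $\kappa'=2m'$. Consider the linear operator

$$(Sf)(s):=e^{\lambda_1s/\kappa}(T(s)f)(0),\qquad s>0.$$

Lemma 2.1(i) gives $|(Sf)(s)|\le M_\infty\|f\|_\infty$. If $m>1$, then $\kappa>1$, and (2.6) also gives $|(Sf)(s)|\le Ks^{-1/2}\|f\|_1$. Thus $S$ is of strong type $(\infty,\infty)$ and, if $m>1$, of weak type $(1,2)$.

By the Marcinkiewicz interpolation theorem [21, Theorem 6.28], these two properties imply strong type $(\ell,2\ell)$ for $1<\ell<\infty$. So for every $m\in[1,\infty)$ we have $\|Sf\|_{L^{\kappa'}(\Re_+)}\le K\|f\|_{m'}$. For bounded $f$, Lemma 2.1(ii) gives

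$$\langle Y(u),f\rangle=\int_0^\infty e^{-\lambda_1s/\kappa}u(s)(Sf)(s)ds.$$

Hölder's inequality and duality now yield

$$\|Y(u)\|_m^\kappa\le K\int_0^\infty e^{-\lambda_1s}|u(s)|^\kappa ds.$$

By (a), $L(\rho):=\sup_{s\ge\rho}s^\kappa/\mu(s)$ is finite for each $\rho>0$, and $s^\kappa\le\rho^\kappa+L(\rho)\mu(s)$ for all $s\ge0$. Therefore

$$\|Y(u)\|_m^\kappa\le K\inf_{\rho>0}\left(\lambda_1^{-1}\rho^\kappa+L(\rho)I(u)\right).$$

The right-hand side is a non-decreasing function of $I(u)$ that tends to $0$ with $I(u)$. This gives (3.6).

Case 2, $m=\infty$. Define measures on $\Re_+$ by $d\nu_2=e^{-\lambda_1s}ds$ and $d\nu_1=(1+s^{-1/2})d\nu_2$. By (2.6) and Lemma 2.1(ii), $\|k(s)\|_\infty\le K(1+s^{-1/2})e^{-\lambda_1s}$. Hence $\|Y(u)\|_\infty\le K\int|u|d\nu_1$.

For $S\subseteq[0,1]$ we have $\nu_1(S)\le4|S|^{1/2}\le K\nu_2(S)^{1/2}$. For $S\subseteq[1,\infty)$ we have $\nu_1(S)\le2\nu_2(S)\le K\nu_2(S)^{1/2}$. Lemmas 3.1 and 3.2, used with exponent $1$, give (3.6).

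*(b) ⇒ (c).* Taking $x_0=0$ and $R=0$ in (2.11) gives (3.6). The norm $\|y\|_*:=\sup_{t\ge0}e^{\lambda_1t}\|T(t)y\|_m$ satisfies

$$\|y\|_m\le\|y\|_*\le M_m\|y\|_m,\qquad\|T(t)y\|_*\le e^{-\lambda_1t}\|y\|_*.$$

Define

$$V(x):=\inf_{u\in U}\big(\|x-Y(u)\|_*+I(u)\big).$$

Then $V$ has Lipschitz constant $M_m$ and $V(0)=0$. The triangle inequality and (3.6) give $\|x\|_m\le V(x)+\theta(V(x))$, so $V$ is coercive.

Given $u\in U$, $d$ and $t$, let $\tilde u(s)=d(t-s)$ for $s\le t$ and $\tilde u(s)=u(s-t)$ for $s>t$. Since $k(s+t)=T(t)k(s)$,

$$x[t]-Y(\tilde u)=T(t)(x_0-Y(u)),\qquad I(\tilde u)=e^{-\lambda_1t}I(u)+\int_0^te^{-\lambda_1(t-s)}\mu(|d(s)|)ds.$$

Use $\tilde u$ in the definition of $V(x[t])$ and take the infimum over $u$. This gives (2.12).

*(c) ⇒ (d).* Take $t_0=\delta=1$ and $\Lambda=\alpha_1^{-1}(1)$. Only coercivity and (2.12) are needed here.

*(d) ⇒ (a).* After decreasing $\delta$, we may assume that $\delta\le\mu(1)\min(t_0,1)$. By (2.7), the input $u=\mathbf 1_{[0,\tau]}$ gives $Y(u)=X[\tau]$.

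First take $u=a\mathbf 1_{[0,\tau]}$ with $a\ge1$ and $\tau=\delta/\mu(a)\le\min(t_0,1)$. Then (d) gives $a\|X[\tau]\|_m\le\Lambda$.

* In Case 1 with $m=\infty$, (3.1) yields $ca\le\Lambda$ for all $a\ge1$, which is impossible.
* In Case 2 with $m<\infty$, (3.1) yields $\mu(a)\ge ca^{2m/(m+1)}$, which is (a).

Two situations remain. Put $\ell:=m$ in Case 1 with $m<\infty$, and $\ell:=1$ in Case 2 with $m=\infty$. For $N\ge1$ and $1\le j\le N$, define

$$\mu_j:=\mu(2^{j+1}),\qquad S_N:=\sum_{j=1}^N\frac{2^{2\ell j}}{\mu_j},\qquad\tau_j:=\frac{\delta\,2^{2\ell j}}{\mu_j^2S_N},\qquad u:=\sum_{j=1}^N2^j\mathbf 1_{[0,\tau_j]}.$$

Note that $\tau_j\le\delta/\mu_j\le\min(t_0,1)$. If $j$ is the largest index with $s\le\tau_j$, then $u(s)<2^{j+1}$. Hence

$$\int_0^{t_0}\mu(u(s))ds\le\sum_{j=1}^N\mu_j\tau_j=\delta,$$

and (d) applies to $Y(u)=\sum_j2^jX[\tau_j]$.

All terms of this sum are continuous and non-negative. In Case 1 we use the inequality $(\sum f_j)^m\ge\sum f_j^m$, and in Case 2 we evaluate at $z=0$. In both cases Lemma 3.3 gives

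$$\Lambda^\ell\ge\|Y(u)\|_m^\ell\ge c\sum_{j=1}^N2^{\ell j}\tau_j^{1/2}=c\sqrt{\delta S_N}.$$

Thus $S_N$ is bounded independently of $N$. Since $\int_{2^{j+1}}^{2^{j+2}}s^{2\ell-1}\mu(s)^{-1}ds\le2^{2\ell(j+2)}/\mu_j$, statement (a) follows. ◁

**Proof of Theorem 2.5:** For $z\in(0,1)$, the minimizer $w(z)$ in (2.13) is unique and depends continuously on $(z,x(z))$. It lies between $0$ and $x(z)$, so $w\in L^2_r$. Therefore

$$V(x)=\min_{w\in L^2_r}\big(\|x-w\|_2^2+E(w)\big). \tag{3.7}$$

The functional $E$ is convex, $E(0)=0$, and $E$ is lower semicontinuous by Fatou's lemma. By Moreau's theorem [18], the envelope (3.7) of such a functional is convex and Fréchet differentiable. Its gradient is $2(x-w)$, where $w$ is the minimizer, and the map $x\mapsto x-w$ is non-expansive. The choice $w=0$ gives $V(x)\le\|x\|_2^2$.

Let $w_0$ be the minimizer in (3.7) for $x_0$. Let $w[t]$ be the solution with initial state $w_0$ and the same disturbance $d$. Then $x[t]-w[t]=T(t)(x_0-w_0)$, and (3.3) gives

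$$\begin{aligned}V(x[t])&\le\|T(t)(x_0-w_0)\|_2^2+E(w[t])\\&\le e^{-2\lambda_1t}\|x_0-w_0\|_2^2+e^{-\lambda_1t}E(w_0)+\int_0^te^{-\lambda_1(t-s)}\Phi(d(s))ds.\end{aligned}$$

This implies (2.12) with $\mu=\Phi$.

If $\int_1^\infty s^3\Phi(s)^{-1}ds<\infty$, then (3.4) and (3.7) give $\|x\|_2\le\sqrt{V(x)}+\theta(V(x))$, so $V$ is coercive. Conversely, if $V$ is coercive, then statement (d) of Theorem 2.2 holds with $\mu=\Phi$, and the integral is finite. ◁

**Proof of Theorem 2.6:** We first find a smooth state at which the Hessian of $V$ is positive definite on $Z:=\{y\in L^2_r:\langle y,\phi_1\rangle=0\}$.

Choose $L>0$ such that $V(\phi_1+y)\ge V(\phi_1)+3$ for all $y\in Z$ with $\|y\|_2=L$. We use Stegall's variational principle [20]: a lower semicontinuous function that is bounded below on a closed ball of a Hilbert space attains its minimum after a suitable linear functional of arbitrarily small norm is added. Hence there is $v\in Z$ with $\|v\|_2<1/L$ such that

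$$G(y):=V(\phi_1+y)-L^{-2}\|y\|_2^2+\langle v,y\rangle$$

attains its minimum over $\{y\in Z:\|y\|_2\le L\}$ at some point $y^*$. On the boundary of this ball we have $G>G(0)+1$, so $y^*$ is an interior point. The second-order necessary condition gives

$$D^2V(\phi_1+y^*)(y,y)\ge2L^{-2}\|y\|_2^2\quad\text{for all } y\in Z.$$

The point $\phi_1+y^*$ is non-zero and $D^2V$ is continuous there. So there is a finite linear combination of eigenfunctions $x_0\ne0$ for which $Q:=D^2V(x_0)$ satisfies

$$Q(y,y)\ge L^{-2}\|y\|_2^2\quad\text{for all } y\in Z. \tag{3.8}$$

Now let $t\to0^+$. We have $x^\pm[t]=x_0+\eta[t]\pm\rho X[t]$, where $\eta[t]:=T(t)x_0-x_0$. Here $\|\eta[t]\|_2=O(t)$ and $\|X[t]\|_2\to0$. Moreover, $\langle X[t],\phi_1\rangle=(1-e^{-\lambda_1t})\langle h,\phi_1\rangle=O(t)$, so (3.8) gives

$$Q(X[t],X[t])\ge L^{-2}\|X[t]\|_2^2-O(t).$$

Average the second-order Taylor expansions of $V(x^+[t])$ and $V(x^-[t])$ at $x_0$. The terms that are linear in $X[t]$ cancel, and we obtain

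$$\frac{V(x^+[t])+V(x^-[t])}2-V(x_0)\ge\left(\frac{\rho^2}{2L^2}-o(1)\right)\|X[t]\|_2^2-O(t).$$

By (3.1), $\|X[t]\|_2^2\ge c\sqrt t$. This proves (2.14). ◁

## 4. Applications

**4.I. The Heat Equation With a Dirichlet Disturbance**

Consider

$$\frac{\partial x}{\partial t}=\frac{\partial^2x}{\partial z^2},\qquad x(t,0)=d(t),\qquad x(t,1)=0.$$

Here $\lambda_1=\pi^2$, $h(z)=1-z$ and $\omega(z)=\pi^{-1}\sin(\pi z)$. For $\kappa\ge1$, Theorem 2.5 shows that

$$V(x)=\int_0^1\min_{w\in\Re}\left\{(x(z)-w)^2+\frac{\sin(\pi z)}{\pi(1-z)^{\kappa-1}}|w|^\kappa\right\}dz \tag{4.1}$$

satisfies $\dot V\le-\pi^2V+|d|^\kappa$ in the sense of (2.12). It is coercive in $L^2$ exactly when $\kappa>4$.

The theorems also resolve the borderline. The function $\mu(s)=s^4(\ln(e+s))^\gamma$, $\gamma\ge0$, is an integral ISS gain in $L^2$, and the supply rate of a coercive functional, exactly when $\gamma>1$.

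For $\sigma=\zeta^2$ with $0<\zeta<\pi$, we have $h_\sigma(z)=\sin(\zeta(1-z))/\sin\zeta$. The optimal fading memory gain is therefore

$$\|h_\sigma\|_2=\left(\frac{2\zeta-\sin2\zeta}{4\zeta\sin^2\zeta}\right)^{1/2}.$$

**4.II. Actuator Errors in Backstepping Boundary Control**

Consider the plant $\partial y/\partial t=a\,\partial^2y/\partial z^2+by$, with $a>0$, $b\in\Re$ and $y(t,1)=0$. It is controlled at $z=0$ by the backstepping feedback of [22], with an additive actuator error $d$.

As shown in [1, Section 4.II], a Volterra transformation $x=Wy$ of the second kind, with continuous kernel, maps the closed loop to Case 1 with $p\equiv a$, $r\equiv1$ and a constant $q\ge0$. We define closed-loop solutions through this transformation. Since $W$ is boundedly invertible on every $L^m$, our results carry over.

**Corollary 4.1:** *For $1\le m<\infty$, the closed loop is integral ISS in $L^m$ with respect to actuator errors, with gain $\mu\in\mathcal K$, if and only if $\int_1^\infty s^{2m-1}\mu(s)^{-1}ds<\infty$. For $m=2$ and such a $\mu$, let $\Phi$ be given by Lemma 3.1 and $V$ by (2.13). Then $y\mapsto V(Wy)$ is a coercive Lyapunov functional with supply rate $\mu$. No coercive ISS Lyapunov functional of class $C^2$ exists on $L^2$.*

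In particular, actuator errors with $\int|d|^4dt\le1$ can produce arbitrarily large $L^2$ norms of the state, however large the design parameter $q$ is chosen.

## 5. Concluding Remarks

For the systems of [1], we have determined the optimal fading memory gains, all integral ISS gains and all supply rates of coercive Lyapunov functionals, in every $L^m$ norm. The admissible functions $\mu$ depend only on $m$ and on the type of the disturbed boundary condition. For Dirichlet disturbances in $L^2$, coercive Lyapunov functionals can be explicit and have a Lipschitz gradient, but they cannot be of class $C^2$.

We have not determined the smallest function $\theta$ in (2.11). It would also be of interest to extend the results to several space dimensions and to coupled systems, where positivity may fail.

## Appendix

**Proof of Lemma 2.1:** *Positivity of $T(t)$.* The closed quadratic form of $A$ is

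$$\mathfrak a(f)=\int_0^1\big(p(f')^2+qf^2\big)dz+c_0f(0)^2+c_1f(1)^2$$

for certain real constants $c_0,c_1$. Its domain is $H^1(0,1)$, restricted by the Dirichlet conditions if there are any. This domain is invariant under $f\mapsto|f|$, and $\mathfrak a(|f|)=\mathfrak a(f)$. By the first Beurling-Deny criterion [23, Section 1.3], these two properties imply that $T(t)$ preserves non-negativity.

*Statement (ii).* For $f\in L^2_r$ and $s>0$, identity (2.4) gives $\langle k(s),f\rangle=\langle h,AT(s)f\rangle=BT(s)f$. If $f\ge0$, then $g=T(s)f\in D(A)$ is non-negative. In Case 2 this gives $Bg=g(0)\ge0$. In Case 1 we have $g(0)=0$, so $Bg=p(0)g'(0)\ge0$. Hence $k(s)\ge0$.

The map $s\mapsto k(s)$ is continuous from $(0,\infty)$ into $D(A)\subset C^1([0,1])$. Comparing Fourier coefficients gives, for $0<\varepsilon<t$,

$$\int_\varepsilon^te^{\sigma s}k(s)ds=e^{\sigma\varepsilon}T(\varepsilon)h_\sigma-e^{\sigma t}T(t)h_\sigma.$$

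Monotone convergence yields (2.7). In particular, $h\ge0$ and $T(t)h\le h$.

A non-trivial, non-negative solution of $\mathcal Ah=0$ has no interior zero, since such a zero would be double. In Case 1, $h(0)=1$. In Case 2, $h(0)=0$ would force $h'(0)<0$, which contradicts $h\ge0$. Thus $h>0$ on $[0,1)$.

*Statement (i).* The inequality $\|f\|_\infty^2\le K\|f\|_2\|f\|_{H^1}$ gives $\|f\|_{H^1}^2\le K(\mathfrak a(f)+K\|f\|_2^2)$. By (H), it follows that $\|f\|_{H^1}^2\le K\mathfrak a(f)$. The spectral theorem then gives

$$\|T(t)f\|_\infty^2\le K\|T(t)f\|_2\|A^{1/2}T(t)f\|_2\le K(1+t^{-1/2})e^{-2\lambda_1t}\|f\|_2^2.$$

By self-adjointness, the same bound holds for $T(t)$ from $L^1_r$ to $L^2_r$. Writing $T(t)=T(t/2)T(t/2)$ gives (2.6). This bounds $e^{\lambda_1t}\|T(t)\|_{L^m_r\to L^m_r}$ for $t\ge1$.

To treat $t\le1$, apply (ii) with the roles of the endpoints exchanged. We obtain a continuous function $\tilde h\ge0$, positive on $(0,1]$, with $T(t)\tilde h\le\tilde h$. The sum $h+\tilde h$ lies between two positive constants, and $T(t)(h+\tilde h)\le h+\tilde h$. Hence $T(t)$ is uniformly bounded on $L^\infty_r$. It is then uniformly bounded on $L^1_r$ by duality, and on $L^m_r$ by interpolation. Finally, $M_2=1$ by the spectral theorem.

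*Statement (iii).* By (ii), the integral in (2.8) converges absolutely almost everywhere and is bounded by $h\,\operatorname{ess\,sup}_{[0,t]}|d|$. For a classical solution, (2.4) shows that $c_n(t)=\langle x[t],\phi_n\rangle$ satisfies $\dot c_n=-\lambda_nc_n+(B\phi_n)d$ for $t>0$. Integration gives exactly the Fourier coefficients of (2.8). ◁

**Proof of Lemma 3.1:** For $s>0$, let $\psi(s):=\inf_{\tau\ge s}\mu(\tau)/\tau$. This function is non-decreasing. Since $\tau/\mu(\tau)\le2\int_{\tau/2}^\tau\mu(\xi)^{-1}d\xi$, we have

$$\frac1{\psi(s)}\le2\int_{s/2}^\infty\frac{d\xi}{\mu(\xi)}<\infty.$$

Hence $\Phi(s):=\int_0^{|s|}\psi(\xi)d\xi$ is a Young function. For $s>0$ it satisfies $\frac s2\psi(\frac s2)\le\Phi(s)\le s\psi(s)\le\mu(s)$. By Tonelli's theorem,

$$\int_4^\infty\frac{s^{2m-1}}{\Phi(s)}ds\le4\int_4^\infty s^{2m-2}\int_{s/4}^\infty\frac{d\xi}{\mu(\xi)}\,ds\le K\int_1^\infty\frac{\xi^{2m-1}}{\mu(\xi)}d\xi<\infty.\qquad◁$$

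**Proof of Lemma 3.2:** Put $F(s):=\nu_2(\{|v|>s\})$ and $J(\rho):=\int_\rho^\infty s^{2m-1}\Phi(s)^{-1}ds$, and let $\nu^*$ be the total mass of $\nu_1$. For every $\rho>0$, the layer-cake formula and the Cauchy-Schwarz inequality give

$$\begin{aligned}\int|v|^md\nu_1&\le\nu^*\rho^m+mK\int_\rho^\infty s^{m-1}F(s)^{1/2}ds\\&\le\nu^*\rho^m+mKJ(\rho)^{1/2}\left(\int_0^\infty\frac{\Phi(s)}sF(s)ds\right)^{1/2}.\end{aligned}$$

By convexity, $\Phi(s)/s\le\Phi'(s)$ almost everywhere. So the last integral is at most $I:=\int\Phi(v)d\nu_2$. The infimum over $\rho>0$ of $\nu^*\rho^m+mK\sqrt{J(\rho)I}$ is a finite, non-decreasing function of $I$ that tends to $0$ with $I$. Take $\theta$ to be a $\mathcal K_\infty$ majorant of its $m$-th root. ◁

**Proof of Lemma 3.3:** Let $g\in D(A)$. Since $\langle h,Ag\rangle=Bg$,

$$\langle X[t],g\rangle=\int_0^t\langle T(s)h,Ag\rangle ds=tBg-\int_0^t\langle X[s],Ag\rangle ds.$$

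By (2.7), $0\le X[s]\le X[t]$ for $s\le t$. Therefore

$$tBg\le\|X[t]\|_m\big(\|g\|_{m'}+t\|Ag\|_{m'}\big). \tag{A.1}$$

Fix a smooth function $\chi$ that equals $1$ near $0$ and vanishes on $[1/2,\infty)$. Take

$$g(z)=\frac z{\sqrt t}\,\chi\!\left(\frac z{\sqrt t}\right)\ \text{ in Case 1},\qquad g(z)=\left(1+\frac{\beta z}{p(0)}\right)\chi\!\left(\frac z{\sqrt t}\right)\ \text{ in Case 2}.$$

Then $g\in D(A)$, with $Bg=p(0)t^{-1/2}$ in Case 1 and $Bg=1$ in Case 2. For $t\le1$, $g$ is supported in $[0,\sqrt t/2]$ and $|g|+t|Ag|\le K$. So the bracket in (A.1) is at most $Kt^{\frac12-\frac1{2m}}$, and (3.1) follows.

Finally, consider Case 2 and put $h_n:=\langle h,\phi_n\rangle$. For $0<\varepsilon<t$, the function $g=X[t]-X[\varepsilon]$ belongs to $D(A)$ and satisfies $g\le X[t]$ on $[0,1]$. Hence

$$X(t,0)\ge g(0)=\langle h,Ag\rangle=\sum_{n=1}^\infty\lambda_nh_n^2\big(e^{-\lambda_n\varepsilon}-e^{-\lambda_nt}\big).$$

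Let $\varepsilon\to0$ and use $\lambda_nt\ge1-e^{-\lambda_nt}$. Together with (3.1) for $m=2$, this gives

$$X(t,0)\ge t^{-1}\sum_{n=1}^\infty h_n^2\big(1-e^{-\lambda_nt}\big)^2=t^{-1}\|X[t]\|_2^2\ge ct^{1/2}.\qquad◁$$
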